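\documentclass{amsart}

\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\CC}{\hat{\mathcal{C}}}
\newcommand{\Gab}{G^{\mathrm{ab},p}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Def}{\mathrm{Def}}

\begin{document}

\title{Universal deformation rings, endo-trivial modules, and fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 20C20; Secondary 20C11}
\keywords{Universal deformation rings, endo-trivial modules, fixed points}

\begin{abstract}
Let $V$ be an endo-trivial module for a finite group $G$ over a field $k$ of characteristic $p>0$, and suppose $k$ is the residue field of a complete discrete valuation ring $W$ of characteristic $0$. Bleher, Chinburg and Soto identified the universal deformation ring of $V$ with the group ring over $W$ of the largest abelian $p$-quotient of $G$, and they determined the universal deformation. We give a short proof of their theorem, including the existence of a lift of $V$ over $W$. The proof applies one lemma twice: an action of $G$ on a formal disc has a fixed point if the tangent space is a projective $kG$-module. It uses no group cohomology, obstruction theory, field extensions or stable equivalences.
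\end{abstract}

\maketitle


\section{Introduction}
\label{s:intro}

Let $G$ be a finite group, and let $W$ be a complete discrete valuation ring of characteristic $0$ whose residue field $k$ has characteristic $p>0$. Few classes of $kG$-modules are known to lift over $W$. One of them consists of the endo-trivial modules, that is, the finitely generated $kG$-modules $V$ such that $\End_k(V)\cong k\oplus(\mbox{projective})$. Their liftability is due to Alperin \cite{alperin} for $p$-groups, and to Lassueur, Malle and Schulte \cite{lms} for all finite groups when $k$ is algebraically closed.

In \cite{bcs}, Bleher, Chinburg and Soto removed the restriction on $k$. They went on to describe the lifts of $V$ over all complete local Noetherian $W$-algebras with residue field $k$. The aim of this paper is to give a simpler proof of their main theorem, which we now state. We write $\Gab$ for the largest quotient of $G$ that is an abelian $p$-group.

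\begin{thm}[{\cite[Thm. 1.1]{bcs}}]
\label{thm:main}
Suppose $V$ is an endo-trivial $kG$-module.
\begin{itemize}
\item[(i)] The module $V$ has a universal deformation ring $R(G,V)$, and $R(G,V)\cong W\Gab$.
\item[(ii)] There exist lifts of $V$ over $W$. For every such lift $V_W$, the module $V_W\otimes_W W\Gab$, on which $G$ acts diagonally, represents the universal deformation of $V$.
\item[(iii)] Assume $p$ divides $|G|$. Then $V$ has, up to isomorphism, exactly one non-projective indecomposable direct summand $V_1$. If the block of $V_1$ has defect group $D$, then $R(G,V)$ is a quotient ring, and in particular a subquotient ring, of $WD$.
\end{itemize}
\end{thm}

Part (iii) settles \cite[Question 1.1]{bc} for these modules. Its hypothesis on $|G|$ is implicit in \cite{bcs}, since otherwise all $kG$-modules are projective.

The proof in \cite{bcs} obtains a lift over $W$ in three stages. If $G$ acts through $\SL_n(k)$, Alperin's argument splits an infinite sequence of group extensions. If $k$ has enough roots of unity, a central product construction from \cite{lms} reduces to this case. For general $k$, the vanishing of the obstruction classes is descended from an extension field. The lift is then used to build a stable autoequivalence of Morita type of $WG$. The existence of $R(G,V)$ is taken from \cite[Prop. 2.1]{bc}, and its invariance under such equivalences from \cite[Lemma 2.2.2]{bleher}. This reduces parts (i) and (ii) to the trivial module, which was treated by Mazur \cite{mazur}. Part (iii) uses the theory of vertices.

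We use none of these results. Our main tool is Lemma \ref{lem:fixed}, which says that an action of $G$ on a formal disc with projective tangent space has a fixed point. It follows in a few lines from the fact that projective modules lift. We apply it to the two actions
$$(g\cdot\sigma)(h)=\sigma(hg)\,\sigma(g)^{-1}\qquad\mbox{and}\qquad g\cdot T=\sigma(g)\,T\,\tau(g)^{-1}.$$
The first is an action on matrix-valued functions on $G$, and its fixed points are representations. The second is an action on matrices, and its fixed points intertwine two given representations $\sigma$ and $\tau$. This shows, for all $G$, all $k$ and all coefficient rings at once, that $V$ has exactly one deformation with each possible determinant (Proposition \ref{prop:det}). Parts (i) and (ii) follow by twisting with characters, and part (iii) by taking a trace.

Several ideas in this argument come from earlier work. It was Alperin who used the projectivity of the module of trace zero matrices together with the congruence subgroups of $\SL_n$; see \cite{alperin} and \cite[Prop. 2.4]{lms}. Fixing the determinant and twisting by characters are standard for Galois representations (see e.g. \cite{mazur,boeckle}) and for endo-permutation modules (see \cite[Sect. 3]{lt}). Indeed, Proposition \ref{prop:det} could also be deduced from obstruction theory with fixed determinant, by one successive approximation in $\mathrm{H}^2$ and another in $\mathrm{H}^1$. Lemma \ref{lem:fixed} replaces both. It is a variant of Cartan's linearization lemma \cite{cartan}, with projectivity taking the place of division by $|G|$. Homomorphisms are treated as fixed points by Romagny in \cite[Sect. 4.4]{romagny}, where smoothness of schemes of homomorphisms from a linearly reductive group is derived in this way. The point of the present paper is that this method works for endo-trivial modules even though $p$ divides $|G|$.

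Section \ref{s:prelim} contains the definitions and the fixed point lemma, and Section \ref{s:endotrivial} contains the proof of Theorem \ref{thm:main}. We do not discuss the explicit lifts for particular $p$-groups in \cite[Thm. 1.3]{bcs}, which are a separate result. All $kG$-modules below are finite dimensional left modules.


\section{Preliminaries}
\label{s:prelim}

We first recall the language of deformations from \cite{mazur} and \cite[Sect. 2]{bcs}. The objects of the category $\CC$ are the complete local commutative Noetherian $W$-algebras $R$ with residue field $R/m_R=k$. Its morphisms are the local $W$-algebra homomorphisms that are the identity on $k$. A \emph{lift} of a $kG$-module $V$ over $R$ is an $RG$-module $M$, free of finite rank over $R$, with a chosen $kG$-isomorphism $k\otimes_RM\to V$. The isomorphism classes of these pairs are the \emph{deformations} of $V$ over $R$, and they form a set $\Def_G(V,R)$.

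We work with matrices. A basis of $V$ gives a representation $\rho:G\to\GL_n(k)$. After lifting this basis, a lift of $V$ becomes a homomorphism $\sigma:G\to\GL_n(R)$ that reduces to $\rho$. Two such homomorphisms define the same deformation $[\sigma]$ exactly when they are conjugate by a matrix congruent to $1$ modulo $m_R$. A deformation $[\sigma_u]$ over a ring $R_u$ is \emph{universal}, and $R_u$ is the \emph{universal deformation ring} $R(G,V)$, if the map
\begin{equation}
\label{eq:universal}
\Hom_{\CC}(R_u,R)\to\Def_G(V,R),\qquad \alpha\mapsto[\alpha\circ\sigma_u]
\end{equation}
is bijective for every $R$ in $\CC$.

Besides the Krull--Schmidt theorem and Hensel's lemma, we need the following textbook facts about a projective $kG$-module $Q$. The dual of $Q$ is projective, and so is the tensor product of $Q$ with any $kG$-module. If $p$ divides $|G|$, then $p$ divides $\dim_kQ$. Finally, since idempotents lift, $Q\cong L/m_WL$ for a finitely generated projective $WG$-module $L$ (see \cite[Props. (6.5) and (6.7)]{cr}).

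Fix $R$ in $\CC$, and let $\CC_R$ be the category of objects $A$ of $\CC$ equipped with a morphism $R\to A$. The ring of dual numbers $k[\epsilon]$ is such an object via $R\to k\subset k[\epsilon]$. A \emph{formal disc} over $R$ is a functor $X:\CC_R\to\mathrm{Sets}$ with bijections $X(A)\cong m_A\times\cdots\times m_A$ ($d$ factors) that are natural in $A$. In other words,
$$X(A)=\Hom_{\CC_R}(S,A)\qquad\mbox{for}\quad S=R[[t_1,\ldots,t_d]].$$
The \emph{tangent space} of $X$ is $X(k[\epsilon])\cong k^d$, which is the dual of $C=m_S/(m_S^2+m_RS)$. An action of $G$ on $X$ is an action on the sets $X(A)$ that is natural in $A$.

\begin{lemma}
\label{lem:fixed}
Suppose $G$ acts on a formal disc $X$ over $R$, and that the tangent space of $X$ is a projective $kG$-module. Then $G$ has a fixed point in $X(R)$.
\end{lemma}

\begin{proof}
By Yoneda's lemma, $G$ acts on $S$ by $R$-algebra automorphisms such that $(g\cdot x)(s)=x(g^{-1}s)$ for $x\in X(A)$ and $s\in S$. The $kG$-module $C$ is dual to the tangent space, so it is projective. Write $C=L/m_WL$ for a projective $WG$-module $L$. By projectivity, the map $L\to C$ lifts along $m_S\to C$ to a $WG$-module homomorphism $\lambda:L\to m_S$.

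Let $s_1,\ldots,s_d$ be the images under $\lambda$ of a $W$-basis of $L$. They span $C$, so the $R$-algebra endomorphism $t_i\mapsto s_i$ of $S$ is surjective on $m_S/m_S^2$. It is therefore surjective, since $S$ is complete, and hence bijective, since $S$ is Noetherian. Thus $S=R[[s_1,\ldots,s_d]]$, and exactly one $x\in X(R)$ vanishes on $\lambda(L)$. Since $\lambda(L)$ is stable under $G$, this $x$ is fixed by $G$.
\end{proof}


\section{Endo-trivial modules}
\label{s:endotrivial}

Throughout this section, $V$ is an endo-trivial $kG$-module with representation $\rho:G\to\GL_n(k)$. Let $P$ be the module of $n\times n$ matrices over $k$ of trace zero, on which $g\in G$ acts as conjugation by $\rho(g)$.

\begin{lemma}
\label{lem:trace}
The $kG$-module $P$ is projective. If $p$ divides $|G|$, then $p$ does not divide $n$.
\end{lemma}

\begin{proof}
We may assume that $p$ divides $|G|$. Write $\End_k(V)\cong k\oplus Q$ with $Q$ projective. Then $n^2\equiv 1\pmod p$, so the identity matrix has non-zero trace and $\End_k(V)=k\oplus P$. By the Krull--Schmidt theorem, $P\cong Q$.
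\end{proof}

\begin{prop}
\label{prop:det}
Let $R$ be in $\CC$, and let $\delta:G\to R^\times$ be a homomorphism that reduces to $\det\rho$. Then $V$ has exactly one deformation over $R$ with determinant $\delta$.
\end{prop}

\begin{proof}
For $A$ in $\CC_R$, let $K(A)$ be the kernel of $\SL_n(A)\to\SL_n(k)$. For a matrix $T$ congruent to $1$ modulo $m_A$, expansion along the first row gives $\det T=uT_{11}+v$, where $u\in 1+m_A$ and $v\in m_A$ do not involve $T_{11}$. Hence $\det T=1$ determines $T_{11}\in 1+m_A$, and the other $n^2-1$ entries of $T-1$ can be chosen freely in $m_A$. This makes $K$ a formal disc over $R$, with tangent space $K(k[\epsilon])=1+\epsilon P$.

\smallskip

\noindent\textit{Uniqueness.}
Let $\sigma$ and $\tau$ be lifts of $\rho$ over $R$ with determinant $\delta$. Then $G$ acts on $K$ by
$$g\cdot T=\sigma(g)\,T\,\tau(g)^{-1}.$$
Both $\sigma$ and $\tau$ become $\rho$ over $k[\epsilon]$, so the tangent space is the projective $kG$-module $P$. Lemma \ref{lem:fixed} provides a fixed point $T\in K(R)$. This means that $\sigma=T\tau T^{-1}$, and so $[\sigma]=[\tau]$.

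\smallskip

\noindent\textit{Existence.}
Let $X(A)$ be the set of all maps of sets $\sigma:G\to\GL_n(A)$ that reduce to $\rho$, have determinant $\delta$, and satisfy $\sigma(1)=1$. We obtain an element $\sigma_0\in X(R)$ by lifting each matrix $\rho(h)$, $h\neq 1$, arbitrarily and then multiplying its first row by the element of $1+m_R$ that corrects the determinant. The elements of $X(A)$ are the maps $h\mapsto\sigma_0(h)T_h$ with $T_h\in K(A)$ and $T_1=1$. Hence $X\cong K^{|G|-1}$ is a formal disc over $R$.

For $g\in G$ and $\sigma\in X(A)$, define
$$(g\cdot\sigma)(h)=\sigma(hg)\,\sigma(g)^{-1}.$$
Then $g\cdot\sigma$ lies in $X(A)$, because $\rho$ and $\delta$ are homomorphisms. This is an action of $G$ on $X$, since $1\cdot\sigma=\sigma$ and $g'\cdot(g\cdot\sigma)$ sends $h$ to $\sigma(hg'g)\,\sigma(g'g)^{-1}$. Its fixed points are precisely the $\sigma$ that are homomorphisms. By Lemma \ref{lem:fixed}, it remains to show that the tangent space is projective.

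The elements of $X(k[\epsilon])$ are the maps $\sigma(h)=\rho(h)(1+\epsilon f(h))$, where $f:G\to P$ is any function with $f(1)=0$. In terms of $f$, the action reads
$$(g\cdot f)(h)=\rho(g)\,\bigl(f(hg)-f(g)\bigr)\,\rho(g)^{-1}.$$
Thus $X(k[\epsilon])\cong F\otimes_kP$, where $F$ is the space of functions $G\to k$ modulo constants, with $G$ acting by right translation. This module is projective because $P$ is.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
The values of $\det\rho$ are roots of unity of order prime to $p$. By Hensel's lemma, $\det\rho$ lifts to a homomorphism $G\to W^\times$. Hence $V$ has a lift over $W$ by Proposition \ref{prop:det}.

Now let $V_W$ be any lift of $V$ over $W$, with representation $\sigma_W$. The ring $W\Gab$ lies in $\CC$, and $V_W\otimes_WW\Gab$ has the representation $\sigma_u(g)=\overline{g}\,\sigma_W(g)$, where $\overline{g}$ is the image of $g$ in $\Gab$. Let $R$ be in $\CC$. Every element of finite order in $1+m_R$ has $p$-power order, so
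$$\Hom_{\CC}(W\Gab,R)=\Hom(\Gab,1+m_R)=\Hom(G,1+m_R).$$
Call this abelian group $H$. The map (\ref{eq:universal}) is the first arrow in
$$H\longrightarrow\Def_G(V,R)\longrightarrow H,\qquad
\chi\mapsto[\chi\,\sigma_W],\qquad [\sigma]\mapsto\det\sigma/\det\sigma_W.$$
The second arrow is bijective by Proposition \ref{prop:det}. The composite is $\chi\mapsto\chi^n$. It is bijective because $H$ is annihilated by $|\Gab|$, which is prime to $n$ by Lemma \ref{lem:trace}. Therefore the first arrow is bijective, and (i) and (ii) follow.

For (iii), write $V=\bigoplus_iV_i$ with each $V_i$ indecomposable. Since $\bigoplus_i\End_k(V_i)$ is a direct summand of $k\oplus P$, at most one $\End_k(V_i)$ is non-projective. The evaluation map $\End_k(V_i)\otimes_kV_i\to V_i$ is split by $v\mapsto\mathrm{id}\otimes v$, so at most one $V_i$ is non-projective. As $p$ does not divide $n$, exactly one summand, say $V_1$, is non-projective, and $p$ does not divide $\dim_kV_1$.

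Let $e$ be the idempotent of the block of $V_1$. By the definition of defect groups (see \cite[Sect. 18]{thevenaz}), $e=\sum_{g\in G/D}gag^{-1}$ for some $a\in kG$ that commutes with $D$. Taking traces on $V_1$ gives
$$\dim_kV_1=[G:D]\cdot\mathrm{tr}(a\,|\,V_1)\qquad\mbox{in }k.$$
Hence $[G:D]$ is prime to $p$. It follows that $D$ maps onto the $p$-group $\Gab$, and so $WD$ maps onto $W\Gab\cong R(G,V)$.
\end{proof}


\end{document}
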